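# The boundary layer spectrum of the Neumann–Poincaré operator of a periodic array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnetier, Dapogny and Triki split the limit spectrum of the Neumann–Poincaré operator of an $\varepsilon$-periodic array of inclusions into a Bloch spectrum and an implicitly defined boundary layer spectrum. We identify the limit spectrum exactly, as a union of spectra of limit operators. Off the Bloch spectrum, we show that eigenfunctions carry their energy within distance $O(\varepsilon)$ of the boundary. For curved $C^1$ domains we prove a two-term Weyl law. In the gaps, its surface term is supported on a set that does not depend on the domain, and this set can be nonempty.

## 1. Setting and known results

Let $d\ge2$ and $Y=(0,1)^d$. Let $\omega\Subset Y$ be a nonempty open set; no regularity of $\omega$ is assumed unless stated. For a bounded domain $\Omega\subset\mathbb R^d$, let $\omega_\varepsilon$ be the union of the sets $\varepsilon(\xi+\omega)$ with $\xi\in\mathbb Z^d$ and $\varepsilon(\xi+\overline Y)\subset\Omega$. The Poincaré variational operator $T_\varepsilon$ on $H^1_0(\Omega)$ is defined by
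$$\int_\Omega\nabla (T_\varepsilon u)\cdot\nabla v=\int_{\omega_\varepsilon}\nabla u\cdot\nabla v\qquad(v\in H^1_0(\Omega)).$$
For smooth $\omega$, its nontrivial spectrum is an affine image of the Neumann–Poincaré spectrum.

We write $\liminf\sigma(T_\varepsilon)$ for the set of $\lambda$ with $\operatorname{dist}(\lambda,\sigma(T_\varepsilon))\to0$. We write $\limsup\sigma(T_\varepsilon)$ for the set where this holds along a subsequence. The latter is the *limit spectrum* of [1].

For connected $C^2$ inclusions with connected complement, Bonnetier, Dapogny and Triki [1] give two main spectral results.

* The set $\sigma(T_\varepsilon)\setminus\{0,1\}$ stays uniformly away from $0$ and $1$.
* One has $\limsup\sigma(T_\varepsilon)=\{0,1\}\cup\sigma_{\rm Bloch}\cup\sigma_{\partial\Omega}$. The set $\sigma_{\partial\Omega}$ is defined by requiring that normalized eigenfunctions satisfy, for all $s>0$,
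$$\varepsilon^{-(1-1/d+s)}\|\nabla u_\varepsilon\|_{L^2(\operatorname{dist}(x,\partial\Omega)<\varepsilon)}\to\infty.\tag{1}$$

Condition (1) does not identify $\sigma_{\partial\Omega}$. It is even satisfied by functions with evenly spread energy. The obstacle, stressed in [1], is that cutting off an eigenfunction need not give an approximate eigenfunction.

The other closest results known to me are the following.

* Bunoiu, Chesnel, Ramdani and Rihani [2] give a sufficient condition on the contrast for uniform invertibility of the associated conductivity problem.
* For other operators, boundary layer spectra have been identified on boxes made of whole cells, by Allaire and Conca [3] and by Cherdantsev, Piatnitski and Velčić [4].
* For high-frequency spectra of uniformly elliptic operators on $C^2$ domains, Cherkaev et al. [5] prove that the boundary layer spectrum is contained in a union of half-space spectra.
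* Ammari, Davies and Hiltunen [6] obtain the leading-order density of states for a capacitance model of finite arrays. Dietlein [7] obtains higher-order trace expansions for a class of ergodic operators on boxes.

## 2. Results

We rescale to unit period. For an open set $U\subsetneq\mathbb R^d$, put $\delta=\delta_U=\operatorname{dist}(\cdot,U^c)$. Norms $\|\cdot\|$ are $L^2$ norms, and a subscript indicates the set of integration. We consider sets satisfying Hardy's inequality
$$\|u/\delta\|_U\le\kappa\|\nabla u\|\qquad(u\in C_c^\infty(U)).\tag{2}$$
This inequality is scale invariant. It holds in bounded Lipschitz domains and, with $\kappa=2$, in half-spaces.

Let $V(U)\subset H^1_{\rm loc}(\mathbb R^d)$ be the completion of $C_c^\infty(U)$ for the norm $\|\nabla u\|$. Let $P_U$ be the orthogonal projection of $L^2(\mathbb R^d)^d$ onto $\nabla V(U)$.

A **configuration** is a pair $X=(U,\Xi)$, where $U$ satisfies (2) and
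$$\{\xi\in\mathbb Z^d:\xi+\overline Y\subset U\}\subset\Xi\subset\{\xi\in\mathbb Z^d:\xi+Y\subset U\}.$$
The only freedom in $\Xi$ concerns the *touching cells*, which lie in $U$ and touch $\partial U$. We write $[U]$ for the configuration with the smallest $\Xi$. With $D=\Xi+\omega$, set
$$T_X=P_U1_DP_U,\qquad K_X=1_DP_U1_D .$$
These operators have the same spectrum, and their nonzero eigenvalues have the same multiplicities. For $X_\varepsilon=[\Omega/\varepsilon]$, the operator $T_{X_\varepsilon}$ is unitarily equivalent to $T_\varepsilon\oplus0$.

We write $X_j\to X$ if $\delta_{U_j}\to\delta_U$ locally uniformly and $1_{\Xi_j}\to1_\Xi$ pointwise. A **boundary limit** along $\varepsilon_j\to0$ is a subsequential limit of translates $X_{\varepsilon_j}-\xi_j$, where $\xi_j\in\mathbb Z^d$ stays at bounded distance from $\partial(\Omega/\varepsilon_j)$.

Let $P$ be the projection onto the closure of $\nabla C_c^\infty(\mathbb R^d)$. Set
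$$D_b=\mathbb Z^d+\omega,\qquad K_b=1_{D_b}P1_{D_b},\qquad \sigma_b=\sigma(K_b)=\sigma(P1_{D_b}P).$$
We call $\sigma_b$ the **Bloch spectrum**. It contains $0$ and $1$. By Floquet theory it is the closure of the union of the spectra of the Bloch operators with nonzero quasi-momentum.

**Theorem 1 (exact limit spectrum).** *Let $\Omega$ be a bounded domain satisfying (2), for instance a Lipschitz domain. For every sequence $\varepsilon_j\to0$,*
$$\limsup_j\sigma(T_{\varepsilon_j})=\sigma_b\cup\bigcup_X\sigma(T_X),$$
*where $X$ runs over the boundary limits along $(\varepsilon_j)$. No closure is needed on the right.*

**Theorem 2 (concentration).** *Let $\Omega$ be Lipschitz and $\gamma>0$. There are $c,C>0$ such that, if $\varepsilon\le1$, $T_\varepsilon u=\lambda u$, $\|\nabla u\|=1$ and $\operatorname{dist}(\lambda,\sigma_b)\ge\gamma$, then*
$$\int_\Omega\delta_\Omega|\nabla u|^2\le C\varepsilon,\qquad\int_{\{\delta_\Omega<\varepsilon\}}|\nabla u|^2\ge c .$$

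Thus the vanishing lower bound (1) becomes a constant, and the energy beyond distance $t\varepsilon$ is at most $C/t$.

For a unit vector $n$ and $s\in\mathbb R$, put $H(n,s)=\{y:n\cdot y<s\}$ and $K_{n,s}=K_{[H(n,s)]}$. Call $n$ *irrational* if it is not parallel to an integer vector. The following two sets depend only on $\omega$:
$$\Sigma^-=\overline{\bigcup_{n,s}\sigma(K_{n,s})},\qquad\Sigma^+=\bigcup\{\sigma(T_X):X=(U,\Xi),\ U\text{ a half-space}\}.$$

**Theorem 3 (universality).** *Let $\Omega$ be a bounded $C^1$ domain.*

*(a) $\ \sigma_b\subset\Sigma^-\subset\liminf\sigma(T_\varepsilon)\subset\limsup\sigma(T_\varepsilon)\subset\Sigma^+$.*

*(b) Among the domains $\{t\theta:\theta\in S^{d-1},\ 0\le t<\varrho(\theta)\}$ with $0<\varrho\in C^1(S^{d-1})$, one has $\limsup\sigma(T_\varepsilon)=\Sigma^+$ for a residual set of $\varrho$.*

*(c) Let $d=2$ and let $\Omega$ be $C^2$. Assume that no tangent line to $\partial\Omega$ with rational direction passes through $0$, as is the case if $\Omega$ is convex and contains $0$. Then $\sigma(T_\varepsilon)\to\Sigma^-$ in Hausdorff distance as $1/\varepsilon\to\infty$ outside a set of density zero.*

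*(d) Let $\omega$ be a Lipschitz domain with $Y\setminus\overline\omega$ connected. Let $m_\varepsilon$ and $M_\varepsilon$ be the least and greatest points of $\sigma(T_\varepsilon)\setminus\{0,1\}$. As $\varepsilon\to0$,*
$$m_\varepsilon\to m_*:=\min(\Sigma^-\setminus\{0\})>0,\qquad M_\varepsilon\to M_*:=\max(\sigma_b\setminus\{1\})<1 .$$

The conductivity problem with conductivity $\alpha<0$ in $\omega_\varepsilon$ and $1$ elsewhere is uniformly well posed for small $\varepsilon$ exactly when $1/(1-\alpha)\notin\limsup\sigma(T_\varepsilon)$. So Theorem 1 gives a necessary and sufficient condition for this. By (d), $(-\infty,1-1/m_*)$ and $(1-1/M_*,0)$ are maximal intervals of admissible negative contrasts, and they are the same for every $C^1$ domain.

Let $\sigma_e$ be the essential spectrum of $1_\omega P1_\omega$. It is contained in $\sigma_b$ (see §8), and it equals $\{0,\frac12,1\}$ for $C^2$ inclusions. For real $f\in C_c^\infty(\mathbb R\setminus\sigma_e)$ put
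$$\nu(f)=\operatorname{Tr}\big(1_\omega f(K_b)1_\omega\big),$$
$$\beta_n(f)=\int_{\mathbb R}\Big[\operatorname{Tr}\big(1_\omega f(K_{n,s})1_\omega\big)-|Y\cap H(n,s)|\,\nu(f)\Big]ds .$$

**Theorem 4 (two-term Weyl law).** *Let $\Omega$ be a bounded $C^1$ domain whose outer normal $n(x)$ is irrational for almost every $x\in\partial\Omega$. Then*
$$\operatorname{Tr}f(T_\varepsilon)=\varepsilon^{-d}|\Omega|\,\nu(f)+\varepsilon^{1-d}\int_{\partial\Omega}\beta_{n(x)}(f)\,dS+o(\varepsilon^{1-d}),$$
*and the integrals converge absolutely. On $\mathbb R\setminus\sigma_b$, the eigenvalue counting measure of $T_\varepsilon$, multiplied by $\varepsilon^{d-1}$, converges vaguely to a measure whose support is exactly $\Sigma^-\setminus\sigma_b$.*

The hypothesis holds, for example, if $\partial\Omega$ is $C^2$ with Gauss curvature nonzero almost everywhere.

**Proposition 5.** *In every dimension $d\ge2$ there is a ball $\omega$ with $m_*<\min(\sigma_b\setminus\{0\})$. For this $\omega$, every $C^1$ domain has limit spectrum outside $\sigma_b$, and $m_\varepsilon$ does not converge when $\Omega=(0,1)^d$.*

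I do not decide whether $\Sigma^-=\Sigma^+$ always holds.

**Method and credit.** The key point is that the homogenized matrix is definite off $\sigma_b$, although the coefficient changes sign. Together with logarithmic cutoffs and Hardy's inequality, this makes localization possible. Several ideas are borrowed:

* The flux identity (4) is the homogenization commutator identity of the elliptic theory (see [8]).
* The nested localization in §5 follows an idea of Lindner and Seidel [9].
* Translating an irrational half-space to reach all offsets is a familiar device for edge spectra (see [10]).

## 3. Convergence of configurations

All sequences of configurations below satisfy (2) with a common $\kappa$.

**Lemma 6.** *If $\delta_{U_j}(0)$ is bounded, a subsequence of $(X_j)$ converges to a configuration. If $X_j\to X$, then $P_{U_j}\to P_U$ strongly and $\sigma(T_X)\subset\liminf\sigma(T_{X_j})$. If $\sup\delta_{U_j}\to\infty$, then $\sigma_b\subset\liminf\sigma(T_{X_j})$.*

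*Proof.* By Arzelà–Ascoli, $\delta_j=\delta_{U_j}$ has a subsequential limit $\delta$. Passing to the limit in nearest points shows that $\delta=\delta_U$ for $U=\{\delta>0\}$. Every compact subset of $U$ lies in $U_j$ for large $j$. Every open set contained in all the $U_j$ with $j$ large is contained in $U$. Hence (2) and the conditions on $\Xi$ pass to the limit.

Let $u_j\in V(U_j)$ have bounded energy. Since $\delta_j\le C+|x|$, (2) bounds $u_j$ in $H^1_{\rm loc}$. By Fatou's lemma, any weak limit $u$ vanishes a.e. off $U$ and satisfies $u/\delta\in L^2(U)$. Multiply $u$ by $\min(1,(\delta/t-1)_+)$ and by a standard cutoff at $|x|\sim1/t$. Both cutoffs have gradient $O(1/\delta)$, so letting $t\to0$ shows that $u\in V(U)$.

Consequently every weak limit of $P_{U_j}E$ lies in $\nabla V(U)$. Testing against $\nabla C_c^\infty(U)$ identifies it as $P_UE$. Weak convergence of orthogonal projections to an orthogonal projection is strong, so $T_{X_j}\to T_X$ strongly. The spectral inclusion follows by passing to the limit in
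$$\|(T_{X_j}-\lambda)E\|\ge\operatorname{dist}(\lambda,\sigma(T_{X_j}))\|E\|.$$

For the last claim, translate so that $\delta_j(0)\to\infty$. Then $P_{U_j}\to P$ and $1_{D_j}\to1_{D_b}$ strongly, and the same argument applies. ∎

## 4. Estimates off the Bloch spectrum

Fix $\lambda\in[0,1]$ with $\operatorname{dist}(\lambda,\sigma_b)\ge\gamma>0$. In particular $\lambda\ge\gamma$. Constants in this section depend only on $d,\omega,\gamma,\kappa$. Put $a=\lambda-1_D$ and $b=\lambda-1_{D_b}$, so that $|a|,|b|\le1$. By assumption,
$$\gamma\|E\|\le\|P(bE)\|\qquad(E\in\operatorname{Ran}P).\tag{3}$$

**Lemma 7.** *There are periodic mean-zero functions $\chi_i$ with $\operatorname{div}b(e_i+\nabla\chi_i)=0$ and $\|\chi_i\|_{H^1(Y)}\le C$. The symmetric matrix defined by $Ae_i=\int_Yb(e_i+\nabla\chi_i)$ satisfies $A\ge\gamma I$ or $A\le-\gamma I$.*

*Proof.* Under the Floquet transform, $P$ has fibres $P_\eta$ acting on $L^2(\mathbb T^d)^d$. On the Fourier mode $k\in2\pi\mathbb Z^d$, the operator $P_\eta$ is the projection onto $k+\eta$. Inequality (3) holds in almost every fibre. By norm continuity it holds for all small $\eta\ne0$.

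Take $\eta=t\theta$ with $|\theta|=1$, and let $t\to0$. Then $P_\eta$ converges in norm to the sum of the projection $P_0$ onto periodic gradients and the projection onto the constant field $\theta$. So for $E=\nabla\psi+\tau\theta$, with $\psi$ real and periodic and $\tau\in\mathbb R$,
$$\gamma^2\|E\|_Y^2\le\|P_0(bE)\|_Y^2+\Big(\theta\cdot\int_YbE\Big)^2 .$$

First take $\tau=0$ and $\theta\perp\int_Yb\nabla\psi$, which is possible since $d\ge2$. This shows that the self-adjoint operator $P_0bP_0$ on $\operatorname{Ran}P_0$ has an inverse of norm at most $1/\gamma$. This gives the $\chi_i$.

Next take $E=\theta+\sum\theta_i\nabla\chi_i$. This gives $|\theta\cdot A\theta|\ge\gamma$ for all unit $\theta$. The sign is constant because the sphere is connected. ∎

The field $q_i=b(e_i+\nabla\chi_i)-Ae_i$ is periodic, divergence free and of mean zero. Let
$$\Gamma_{ijk}=\Delta^{-1}\big(\partial_k(q_i)_j-\partial_j(q_i)_k\big)\in H^1(\mathbb T^d).$$
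It is antisymmetric in $j,k$, and $(q_i)_j=\partial_k\Gamma_{ijk}$. Here and below, repeated indices are summed.

Suppose that $\operatorname{div}(b\nabla u-F)=0$ in an open set, with $u\in H^1_{\rm loc}$ and $F\in L^2_{\rm loc}$. Then, as distributions in that set,
$$(b\nabla u-A\nabla u)_i=\partial_kG_{ik}-F\cdot\nabla\chi_i,\qquad G_{ik}=\Gamma_{ijk}\partial_ju-\chi_i(b\,\partial_ku-F_k).\tag{4}$$
Indeed, the left side equals $q_i\cdot\nabla u-b\nabla u\cdot\nabla\chi_i$. Antisymmetry gives $q_i\cdot\nabla u=\partial_k(\Gamma_{ijk}\partial_ju)$. The equation gives $(b\nabla u-F)\cdot\nabla\chi_i=\operatorname{div}(\chi_i(b\nabla u-F))$.

Let $S_\ell$ be convolution with a standard even mollifier supported in $B(0,\ell)$. The $L^2$ averages of $\Gamma$, $\chi$ and $\nabla\chi$ on balls of radius $\ell\ge1$ are bounded. So (4) and Cauchy–Schwarz give
$$|S_\ell(b\nabla u-A\nabla u)(x)|\le C\ell^{-d/2}\big(\ell^{-1}\|\nabla u\|_{B(x,\ell)}+\|F\|_{B(x,\ell)}\big)\tag{5}$$
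whenever the equation holds near $\overline B(x,\ell)$.

For $u\in V(U)$ define the residual
$$\mathfrak r(u)=\|(\lambda-T_X)\nabla u\|=\|P_U(a\nabla u)\|=\sup_{v\in C_c^\infty(U),\ \|\nabla v\|\le1}\int a\nabla u\cdot\nabla v .$$

**Lemma 8 (interior invertibility).** *There is $L_0$ such that $\|\nabla w\|\le C\mathfrak r(w)$ for every $w\in\operatorname{Lip}_c(U)$ supported in $\{\delta\ge L_0\}$.*

*Proof.* Let $L_0=4\ell$ with $\ell\ge\sqrt d$, and write $S=S_\ell$. Since $a=b$ on $\{\delta>\sqrt d\}$, the field $F=P_U(b\nabla w)$ has norm $\mathfrak r(w)$. Also $\operatorname{div}(b\nabla w-F)=0$ in $U$.

Put $e=\|F\|+\ell^{-1}\|\nabla w\|$. The field $S(b\nabla w-A\nabla w)$ is supported in $\{\delta\ge3\ell\}$, so (5) gives
$$\|S(b\nabla w)-A\nabla Sw\|\le Ce .$$
Testing the equation with $S^2w\in C_c^\infty(U)$ gives
$$\Big|\int S(b\nabla w)\cdot\nabla Sw\Big|\le\|F\|\,\|\nabla Sw\|.$$
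Because $A$ is definite, these two bounds imply $\|\nabla Sw\|\le Ce$. Hence $\|S(b\nabla w)\|\le Ce$.

Let $v\in C_c^\infty(\mathbb R^d)$ and $\zeta=\min(1,(\delta/\ell-1)_+)$. The function $\zeta(v-Sv)$ belongs to $V(U)$, and its gradient has norm at most $3\|\nabla v\|$. Therefore
$$\int b\nabla w\cdot\nabla v=\int F\cdot\nabla\big(\zeta(v-Sv)\big)+\int S(b\nabla w)\cdot\nabla v\le Ce\|\nabla v\| .$$
By (3), $\gamma\|\nabla w\|\le C\|F\|+C\ell^{-1}\|\nabla w\|$, with $C$ independent of $\ell$. Choose $\ell$ large. ∎

We shall repeatedly use the identity
$$\int a\nabla(\phi u)\cdot\nabla v=\int a\nabla u\cdot\nabla(\phi v)+\int a\nabla\phi\cdot(u\nabla v-v\nabla u).\tag{6}$$
For $0<\tau\le1$, let $L=L_0e^{1/\tau}$ and $\phi=\min(1,\tau\log_+(\delta/L_0))$. Then $\phi=1$ on $\{\delta\ge L\}$ and $|\nabla\phi|\le\tau/\delta$. Lemma 8, (6), and Hardy's inequality for both $u$ and $v$ give
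$$\|\nabla(\phi u)\|+\mathfrak r(\phi u)\le C\big(\mathfrak r(u)+\tau\|\nabla u\|\big)\qquad(u\in\operatorname{Lip}_c(U)).\tag{7}$$

**Lemma 9.** *There is $L_1$ such that $\|\nabla u\|\le C\mathfrak r(u)+C\|u\|_{\{\delta<L_1\}}$ for all $u\in V(U)$.*

*Proof.* By density we may take $u\in C_c^\infty(U)$. Let $F=P_U(a\nabla u)$. Fix $\tau$, and hence $L$, so that (7) gives
$$\|\nabla u\|_{\{\delta>L\}}\le C\|F\|+\tfrac12\|\nabla u\| .$$

Fix $\vartheta\in C_c^\infty(Y)$ equal to $1$ near $\overline\omega$, and suppose that $0\in\Xi$. On the support of $\nabla\vartheta$ we have $a=\lambda$. So for smooth $v$ with mean zero on $Y$, (6) and an integration by parts give
$$\int b\nabla(\vartheta u)\cdot\nabla v=\int F\cdot\nabla(\vartheta v)+\lambda\int u\,(2\nabla\vartheta\cdot\nabla v+v\Delta\vartheta).$$
By (3) and Poincaré's inequality, $\|\nabla u\|_\omega\le C(\|F\|_Y+\|u\|_Y)$. The same holds in every cell of $\Xi$.

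Now let $\zeta=\min(1,(L+1-\delta)_+)$ and $L_1=L+1+\sqrt d$. Testing with $\zeta^2u$ gives
$$\lambda\|\zeta\nabla u\|^2=\|\zeta\nabla u\|_D^2+\int F\cdot\nabla(\zeta^2u)-2\int a\,\zeta u\,\nabla\zeta\cdot\nabla u .$$
The cell estimates and Young's inequality yield $\|\zeta\nabla u\|\le C\|F\|+C\|u\|_{\{\delta<L_1\}}$. Add this to the first estimate. ∎

**Lemma 10 (localization).** *For each $\eta>0$ there are $\eta'>0$ and $R$, independent of $X$, with the following property. If $0\ne u\in\operatorname{Lip}_c(U)$ and $\mathfrak r(u)\le\eta'\|\nabla u\|$, then there is $0\ne z\in\operatorname{Lip}_c(U)$ with*
$$\mathfrak r(z)\le\eta\|\nabla z\|,\qquad\operatorname{supp}z\subset\operatorname{supp}u\cap\{\delta\le R\},\qquad\operatorname{diam}\operatorname{supp}z\le R .$$

*Proof.* Normalize $\|\nabla u\|=1$ and let $w=(1-\phi)u$, with $\phi$ as in (7). Then $w$ is supported in $\{\delta\le L\}$. For small $\eta'$ and $\tau$ we have $\frac12\le\|\nabla w\|\le2$. The field $F=P_U(a\nabla w)$ satisfies $\|F\|\le C(\eta'+\tau)$.

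Let $N\ge L$. Take a partition $\sum\psi_m^2=1$, with $|\nabla\psi_m|\le C/N$, subordinate to cubes $Q_m$ of side $N$ with bounded overlap. If $\psi_mw\ne0$, then $\delta\le CN$ on $Q_m$, so (2) gives $\|\nabla(\psi_mv)\|\le C\|\nabla v\|$ for $v\in V(U)$. On the support of $w$ we have $|\nabla\psi_m|\le CL/(N\delta)$. Hence (6) and (2) give
$$\mathfrak r(\psi_mw)\le C\|F\|_{Q_m}+C\frac LN\big(\|w/\delta\|_{Q_m\cap U}+\|\nabla w\|_{Q_m}\big).$$
Thus $\sum\mathfrak r(\psi_mw)^2\le C(\eta'+\tau+L/N)^2$, whereas $\sum\|\nabla(\psi_mw)\|^2\ge\|\nabla w\|^2\ge\frac14$. Choose $\eta'$ and $\tau$ small, and then $N$ large. One of the functions $z=\psi_mw$ has the required properties. ∎

## 5. Proof of Theorem 1

The inclusion $\supset$ follows from Lemma 6.

Conversely, let $\lambda\in\limsup\sigma(T_{\varepsilon_j})\setminus\sigma_b$. With the notation of Lemma 10, set
$$\eta_1=1,\qquad\eta_{k+1}=\min(\eta'(\eta_k),\eta_k/2),\qquad R_k=R(\eta_k).$$
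Write $X_j=X_{\varepsilon_j}=(U_j,\Xi_j)$. After passing to a subsequence, there are nonzero $u_j\in C_c^\infty(U_j)$ with $\mathfrak r(u_j)\le\eta_{j+1}\|\nabla u_j\|$.

Apply Lemma 10 successively $j$ times. This gives functions $z_{j,j},\dots,z_{j,1}$ with
$$\|\nabla z_{j,k}\|=1,\qquad\mathfrak r(z_{j,k})\le\eta_k,\qquad\operatorname{diam}\operatorname{supp}z_{j,k}\le R_k .$$
Their supports are nested, and the smallest one, that of $z_{j,1}$, lies in $\{0<\delta_j\le R_1\}$. Translate by a lattice point $\xi_j$ within distance $\sqrt d$ of this smallest support. A subsequence of $X_j-\xi_j$ converges to a boundary limit $X=(U,\Xi)$.

Fix $k$. The translated $z_{j,k}$ are supported in a fixed ball. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $z_k$. By the proof of Lemma 6, $z_k\in V(U)$. Testing with $C_c^\infty(U)$ gives $\mathfrak r(z_k)\le\eta_k$ in the configuration $X$.

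For large $k$, Lemma 9 gives $\|z_{j,k}\|_{\{\delta_j<L_1\}}\ge c$, with $c$ independent of $j$ and $k$. So $\|z_k\|_{\{\delta<L_1+1\}}\ge c$, and (2) gives
$$\|\nabla z_k\|\ge \frac{c}{\kappa(L_1+1)}.$$
Since $\eta_k\to0$, we conclude that $\lambda\in\sigma(T_X)$. ∎

## 6. Proof of Theorem 2

Rescale to $U=\Omega/\varepsilon$. Then $\operatorname{div}a\nabla u=0$ in $U$. We normalize $\|\nabla u\|=1$ and extend $u$ by zero. We must show that
$$\int\delta|\nabla u|^2\le C\qquad\text{and}\qquad\|\nabla u\|_{\{\delta<1\}}\ge c.$$
For the first bound we may assume that $\varepsilon$ is small. Write $S=S_1$.

We use Dahlberg's square function estimate [11]: if $O$ is a bounded Lipschitz domain and $h$ is harmonic near $\overline O$, then
$$\int_O\delta_O|\nabla h|^2\le C\int_{\partial O}h^2\,dS.\tag{8}$$
The constant depends only on the Lipschitz character of $O$ and is dilation invariant. By Lemma 7 and a linear change of variables, (8) also applies to solutions of $\operatorname{div}A\nabla h=0$.

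**Step 1: approximation by a solution of the homogenized equation.** Define $G$ on $\mathbb R^d$ by the formula in (4) with $F=0$. Then $|SG(x)|\le C\|\nabla u\|_{B(x,1)}$, so $\|SG\|\le C$. Taking the divergence of (4) gives
$$\operatorname{div}A\nabla u=-\partial_i\partial_kG_{ik}\quad\text{in }\{\delta>\sqrt d\}.$$
The Fourier multipliers $p_ip_k/(p\cdot Ap)$ are bounded. So there is $w$ with $\|w\|\le C$ and $\operatorname{div}A\nabla w=-\partial_i\partial_kSG_{ik}$ in $\mathbb R^d$. The function $h=Su-w$ satisfies
$$\operatorname{div}A\nabla h=0\ \text{ in }\{\delta>\sqrt d+1\},\qquad\|u-h\|\le C .$$

Flow $\Omega$ along a smooth vector field that points inward and is uniformly transversal to $\partial\Omega$, for a time equal to a large fixed multiple of $\varepsilon$. The resulting domains have uniformly bounded Lipschitz character. After rescaling we obtain $O$ with
$$\{\delta>L_2\}\subset O\subset\{\delta>\sqrt d+3\},$$
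where $L_2$ does not depend on $\varepsilon$. Interior estimates and (2) give
$$\int_{\partial O}h^2\,dS\le C\|h\|^2_{\{\delta<L_2+1\}}\le C.$$
So (8) yields
$$\int_{\{\delta\ge2L_2\}}\delta|\nabla h|^2\le C.\tag{9}$$

**Step 2: a large-scale Caccioppoli inequality.** Let $r\ge2$ and $B_{3r}\subset\{\delta>\sqrt d\}$. We claim that, for every constant $t$,
$$\|\nabla u\|_{B_r}\le\frac Cr\big(\|u-t\|_{B_{3r}}+\|\nabla u\|_{B_{3r}}\big).\tag{10}$$
Put $\tilde u=u-t$. Let $\phi\in C_c^\infty(B_{2r})$ be a standard cutoff equal to $1$ on $B_r$. Let $v$ be smooth, with $\|\nabla v\|\le1$ and mean zero on $B_{2r}$. The field $\Phi=v\nabla\phi$ satisfies $\|\nabla\Phi\|\le C/r$. By (6),
$$\int b\nabla(\phi\tilde u)\cdot\nabla v=\int b\,\tilde u\,\nabla\phi\cdot\nabla v-\int b\nabla u\cdot\Phi .$$
By (4),
$$\int b\nabla u\cdot\Phi=\int b\nabla u\cdot(\Phi-S\Phi)-\int\tilde u\operatorname{div}(AS\Phi)-\int (SG_{ik})\,\partial_k\Phi_i .$$
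Each term is bounded by the right side of (10). So (3) proves (10).

**Step 3: the first bound.** Cover $\{\delta\ge4L_2+12\}$ by balls $B(x,r)$ with $r=\delta(x)/6$ whose triples have bounded overlap. In (10), let $t$ be the mean of $h$ on $B_{3r}$. Poincaré's inequality gives
$$r\|\nabla u\|_{B_r}^2\le Cr\|\nabla h\|_{B_{3r}}^2+C\big(\|u-h\|_{B_{3r}}^2+\|\nabla u\|_{B_{3r}}^2\big).$$
Summing and using (9) gives $\int\delta|\nabla u|^2\le C$.

**Step 4: the second bound.** Let $Q$ be a cell meeting $\{0<\delta<L_1\}$. Let $Q^*$ be the concentric cube of side $2\lceil L_1\rceil+7$. It contains a unit ball centred on $\partial U$. Since $\Omega$ is Lipschitz, $u$ vanishes on a fixed fraction of this ball. We claim that for each $\eta>0$,
$$\|u\|_Q^2\le\eta\|\nabla u\|_{Q^*}^2+C_\eta\|\nabla u\|^2_{Q^*\cap\{\delta<1\}}.\tag{11}$$

Suppose not. After translating and renormalizing, we find solutions $u_j$ with $\|u_j\|_Y=1$, bounded in $H^1(Y^*)$, such that $\|\nabla u_j\|_{Y^*\cap\{\delta_j<1\}}\to0$. Pass to limits of the configurations, the eigenvalues and the $u_j$.

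The limit $u$ satisfies $\|u\|_Y=1$ and $\nabla u=0$ on $Y^*\cap\{\delta<1\}$. By Poincaré's inequality it vanishes on a unit ball in $Y^*$. The equation $\operatorname{div}a\nabla u=0$ holds in the open sets $Y^*\cap U$ and $Y^*\cap\{\delta<1\}$, hence in all of $Y^*$.

So $u$ is harmonic in a thin neighbourhood in $Y^*$ of the union of the cell faces. This neighbourhood is connected and meets the unit ball, so $u$ vanishes on it. Then $u1_Y$ is a compactly supported solution of $\operatorname{div}b\nabla v=0$ if $0\in\Xi$, and of $\Delta v=0$ otherwise. In both cases it is zero, by (3) in the first case. This contradiction proves (11).

Sum (11) over $Q$, apply Lemma 9, and take $\eta$ small. This gives $\|\nabla u\|_{\{\delta<1\}}\ge c$. ∎

## 7. Proofs of Theorem 3 and Proposition 5

Let $s_\varepsilon$ be the signed distance to $\partial(\Omega/\varepsilon)$, positive inside. For a $C^1$ domain,
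$$\varepsilon\xi\to x\in\partial\Omega,\quad s_\varepsilon(\xi)\to s\quad\Longrightarrow\quad s_\varepsilon(\xi+y)\to s-n(x)\cdot y\tag{12}$$
locally uniformly in $y$. So every boundary limit lives on a half-space.

We also use an immediate consequence of the definitions. Any configurations on $H(n,s_j)$ converge to $[H(n,s)]$ if $s_j\uparrow s$ strictly. If $s_j\downarrow s$ strictly, they converge to the *maximal* configuration on $H(n,s)$, which contains all touching cells. By Lemma 6, maximal half-space configurations therefore have spectrum in $\Sigma^-$.

**Proof of (a).** Lemma 6 shows that $\sigma_b$ lies in the spectrum of every half-space configuration. This gives the first inclusion, and the last one follows from Theorem 1.

Let $n$ be irrational and $s'\in\mathbb R$. A point of $\overline\Omega$ maximizing $n\cdot x$ has normal $n$. So every sequence $\varepsilon_j\to0$ has a boundary limit $X$ on some $H(n,s)$. The group $n\cdot\mathbb Z^d$ is dense in $\mathbb R$, so lattice translates of $X$ converge to $[H(n,s')]$. By Lemma 6,
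$$\sigma(K_{n,s'})\subset\sigma(T_X)\subset\limsup_j\sigma(T_{\varepsilon_j}).$$
The sequence was arbitrary, so $\sigma(K_{n,s'})\subset\liminf\sigma(T_\varepsilon)$.

Finally, any $[H(n,s)]$ is the limit of $[H(n_j,s-1/j)]$, with $n_j$ irrational and $|n_j-n|\le j^{-2}$. Since $\liminf\sigma(T_\varepsilon)$ is closed, Lemma 6 shows that it contains $\Sigma^-$.

**Proof of (b).** Configurations form a separable metrizable space. Let $(O_i)$ be the members of a countable base that contain a half-space configuration. Let $\mathcal G_{i,l}$ be the interior of the set of $\varrho$ such that $X_\varepsilon-\xi\in O_i$ for some $\varepsilon<1/l$ and some $\xi\in\mathbb Z^d$.

If $\varrho$ lies in every $\mathcal G_{i,l}$, then every half-space configuration is a boundary limit, and Theorem 1 gives the result. It remains to prove that $\mathcal G_{i,l}$ is dense.

Take $(H(n,s),\Xi)\in O_i$, and let $x_0\in\partial\Omega$ maximize $n\cdot x$. A $C^1$-small perturbation makes $\partial\Omega$ flat near $x_0$. Since $n\cdot x_0>0$, there are arbitrarily large $R$, and lattice points $\xi$ at bounded distance from $Rx_0$, with $n\cdot(Rx_0-\xi)=s$. Then $R\Omega-\xi$ agrees with $H(n,s)$ in as large a ball as we wish.

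Fix such an $R$, and push the flat piece slightly outward. For each touching cell in the ball that is not in $\Xi$, make a small inward dent at the centre of its contact face, just deep enough to cut the cell. This centre lies in the closure of no other touching cell. These changes can be made arbitrarily $C^1$-small. They produce the pattern $\Xi$ in the ball, and the pattern is stable under further small perturbations. This proves density.

**Proof of (c).** Let $k$ denote the curvature of $\partial\Omega$. For primitive $p\in\mathbb Z^2$, let $Z_p=\{x\in\partial\Omega:n(x)\parallel p\}$. By hypothesis, $|p\cdot x|$ is bounded below on this compact set. For $N\in\mathbb N$, let $B_{p,N}$ be the set of $R\ge1$ such that, for some $x\in Z_p$,
$$\operatorname{dist}(R\,p\cdot x,\mathbb Z)\le\frac NR\max_{x'\in\partial\Omega,\ |x'-x|\le N/R}|k(x')| .$$

*Each $B_{p,N}$ has density zero.* Fix $\eta>0$, and consider $R\in[t,2t]$ with $t$ large. Only finitely many points of $Z_p$ have $|k|\ge\eta$. Each contributes a set of $R$ of measure $O(1)$.

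Cover the other points of $Z_p$ by $O(t)$ arcs of length $1/t$, each containing one such point $x_i$. For large $t$ we have $|k|\le2\eta$ within distance $(N+1)/t$ of $x_i$. So $|p\cdot x-p\cdot x_i|\le C\eta/t^2$ on the arc. The values of $R$ contributed by this arc satisfy $\operatorname{dist}(R\,p\cdot x_i,\mathbb Z)\le C\eta/t$, and they form a set of measure at most $C\eta$. The total measure is at most $C\eta t+O_\eta(1)$, which proves the claim.

By a diagonal argument, there is a set $B$ of density zero that contains each $B_{p,N}$ up to a bounded set. Let $X=(H(n,s),\Xi)$ be a boundary limit along $R_j=1/\varepsilon_j\notin B$. By (a), Theorem 1 and Lemma 6, it suffices to show that $X$ is a limit of configurations $[H(n',s')]$.

If there is at most one touching cell, then $X$ is minimal or maximal, and we are done. Otherwise $\partial H(n,s)$ is a lattice line orthogonal to some primitive $p$. The touching cells are then indexed by $\xi_0+mp^\perp$, $m\in\mathbb Z$. If $m\mapsto1_\Xi(\xi_0+mp^\perp)$ is monotone, we obtain $X$ as a limit by slightly shifting or tilting the line.

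Suppose that this sequence is not monotone, and fix a bounded window where monotonicity fails. In this window, $\partial(R_j\Omega-\xi_j)$ is the graph over the line of a function $g_j$, measured along $n$, with $g_j\to0$ in $C^1$. For large $j$, a touching cell is retained exactly when $g_j>0$ on its contact set. So $g_j$ has both a zero and a critical point in the window.

By Taylor's formula, $|g_j|\le C\sup|g_j''|$ at the critical point. That point is $R_jx-\xi_j$ for some $x\in Z_p$, and $|g_j''|\le C|k|/R_j$ pointwise. Hence $R_j\in B_{p,N}$ for a fixed $N$ and all large $j$. This contradicts $R_j\notin B$.

**Proof of (d).** Decompose
$$L^2(\omega)^d=(\nabla H^1(\omega))^\perp\oplus\nabla H_0^1(\omega)\oplus\mathcal H,$$
where $\mathcal H$ consists of gradients of harmonic functions. In each inclusion, $K_X$ is $0$ on the first summand and $1$ on the second. So $\mathcal H_\Xi=\bigoplus_{\xi\in\Xi}\mathcal H$ is invariant, and the quadratic form of $K_X$ on it is $\|P_UE\|^2$.

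Let $E\in\mathcal H_\Xi$. Sobolev extension in each cell gives $v\in V(U)$ with $\nabla v=E$ on $D$ and $\|\nabla v\|\le C\|E\|$. Solving a Neumann problem in each copy of $Y\setminus\overline\omega$, with zero flux through the cell boundary, gives a divergence-free field $J$ with $J=E$ on $D$ and $\|J\|\le C\|E\|$. Since
$$\|E\|^2=\langle P_UE,\nabla v\rangle=\langle(1-P_U)E,J\rangle,$$
we get $c_0\le K_X\le1-c_0$ on $\mathcal H_\Xi$, with $c_0=c_0(\omega)>0$. The same holds for $K_b$.

The extreme points $m(X)$ and $M(X)$ of $\sigma(T_X)\setminus\{0,1\}$ are therefore the infimum and supremum of $\|P_UE\|^2/\|E\|^2$ on $\mathcal H_\Xi$.

Since $P_U\le P$, we have $M_\varepsilon\le M_*$. By (a), $M_\varepsilon\to M_*$ and $\limsup m_\varepsilon\le m_*$. Enlarging $\Xi$ can only decrease $m(X)$, and maximal half-space configurations have spectrum in $\Sigma^-$. Hence $\Sigma^+\cap(0,m_*)=\emptyset$. Since $m_\varepsilon\ge c_0$, (a) gives $\liminf m_\varepsilon\ge m_*$. ∎

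**Proof of Proposition 5.** Let $\omega$ be the ball of radius $\frac14$ centred at $(\frac12,\dots,\frac12,\frac34-h)$, with $h>0$ small. By translation invariance, $\sigma_b$ does not depend on $h$. It misses $(0,c_0)$, where $c_0$ is the constant above for the centred ball.

Let $X$ be the maximal configuration on $U=\{y_d<1\}$. Let $q$ be the top point of $\omega$ and put $t=\sqrt h$. Let $g$ be a standard cutoff, equal to $1$ on $B(q,t)$ and to $0$ outside $B(q,2t)$. Let $u$ have least energy among the functions in $V(U)$ with $1_D\nabla u=1_\omega\nabla g$. Then $\nabla u\perp\ker T_X$.

The set $\omega\cap\{\delta<40h\}$ contains two subsets of volume at least $ct^{d-1}h$, on which $g=1$ and $g=0$ respectively. Since $u-g$ is constant on $\omega$, we have $|u|\ge\frac12$ on one of them. Hardy's inequality gives $\|\nabla u\|^2\ge ct^{d-1}/h$. Also $\|\nabla g\|^2\le Ct^{d-2}$. Therefore
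$$m_*\le m(X)\le\frac{\|\nabla g\|_\omega^2}{\|\nabla u\|^2}\le C\sqrt h,$$
which is less than $c_0$ for small $h$.

Now let $\Omega=(0,1)^d$. Along $1/\varepsilon=N+1/N$, with $N\in\mathbb N$, the configuration $X$ is a boundary limit. So $\liminf m_\varepsilon\le C\sqrt h$. Along $1/\varepsilon=N$, the unit cubes concentric with the inclusions are disjoint and lie in $\Omega/\varepsilon$. Using these cubes in the proof of (d) gives $m_\varepsilon\ge c_0$. ∎

## 8. Proof of Theorem 4

We complexify $L^2$, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. We use two elementary bounds.

First, the kernel of $P$ is $O(|x-y|^{-d})$ off the diagonal, so
$$\|1_{\xi+\omega}P1_{\xi'+\omega}\|_2\le C|\xi-\xi'|^{-d}\qquad(\xi\ne\xi').\tag{13}$$

Second, $W=P-P_U$ is an orthogonal projection whose range consists of fields harmonic in $U$. By the mean value property, an orthonormal basis $(E_m)$ of this range satisfies $\sum_m|E_m(x)|^2\le C\delta(x)^{-d}$. With $\delta_\xi=1+\delta(\xi)$, this gives
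$$\|W1_{\xi+\omega}\|_2^2\le C\delta_\xi^{-d}\qquad(\xi\in\Xi).\tag{14}$$

**Lemma 11.** *Let $f\in C_c^\infty(\mathbb R)$, and let $\phi=\sum_{\xi\in\Xi}\phi_\xi1_{\xi+\omega}$ be a finite sum with real coefficients. Put $Z_1=W\phi$ and $Z_2=[\phi,K_b]$. Then*
$$\|\phi(f(K_X)-f(K_b))\phi\|_1\le C_f\big(\|Z_1\|_2^2+\|Z_2\|_2^2\big).$$
*Moreover, $\operatorname{Tr}1_\omega(f(K_X)-f(K_b))1_\omega$ is bounded on configurations with $0\in\Xi$, and continuous along convergent sequences of them.*

*Proof.* Let $\Lambda=K_X-K_b$. From $K_X=1_D(K_b-W)1_D$ we get
$$[\phi,K_X]=1_D(Z_2+Z_1-Z_1^*)1_D,$$
$$\Lambda\phi=(1-1_D)Z_2-1_DZ_1,\qquad\phi\Lambda\phi=-Z_1^*Z_1 .$$
Duhamel's formula reads
$$\phi(e^{itK_X}-e^{itK_b})\phi=i\int_0^t\phi\,e^{i\tau K_X}\Lambda\,e^{i(t-\tau)K_b}\phi\,d\tau .$$
Move both factors $\phi$ towards $\Lambda$, using
$$[\phi,e^{i\tau K}]=i\int_0^\tau e^{irK}[\phi,K]e^{i(\tau-r)K}\,dr .$$
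We obtain finitely many integrals, over sets of measure at most $C(1+|t|)^3$. Each integrand is a product of two factors from $\{Z_1,Z_2,Z_1^*,Z_2^*\}$ with unitaries and indicator functions. Integrating against $\hat f(t)$ proves the estimate.

Now take $\phi=1_\omega$. Boundedness follows from (13) and (14). The operator $Z_2$ does not depend on $X$. Let $\Pi$ be the projection onto the fields in $L^2(\mathbb R^d)^d$ that are harmonic in $Y$. Then $Z_1=W\Pi1_\omega$, and $\Pi1_\omega$ is Hilbert–Schmidt by the proof of (14). By Lemma 6, $Z_1$ is thus continuous in $X$ for $\|\cdot\|_2$. The other factors and their adjoints are strongly continuous in $X$. Dominated convergence gives continuity in trace norm. ∎

**The traces are finite.** By (13) and (14), $K_{X_\varepsilon}$ is a compact perturbation of a finite direct sum of copies of $1_\omega P1_\omega$. So its essential spectrum is $\sigma_e$ for small $\varepsilon$. Lemma 11 with $\phi=1_D$ shows that $f(K_{X_\varepsilon})$ is compact when $f$ is supported off $\sigma_b$. Hence $\sigma_e\subset\sigma_b$.

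From now on let $f\in C_c^\infty(\mathbb R\setminus\sigma_e)$. Then $f(0)=0$ and $f(K_{X_\varepsilon})$ has finite rank. By Lemma 11, $1_\omega f(K_b)1_\omega$ and all the operators $1_\omega f(K_X)1_\omega$ are trace class. Define
$$\Psi(X)=\operatorname{Tr}\big(1_\omega f(K_X)1_\omega\big)-|Y\cap U|\,\nu(f).$$
If $0\in\Xi$, this is the trace in Lemma 11. Otherwise its first term vanishes. In particular $\Psi$ is bounded, and
$$\operatorname{Tr}f(T_\varepsilon)-\varepsilon^{-d}|\Omega|\nu(f)=\sum_{\xi\in\mathbb Z^d}\Psi(X_\varepsilon-\xi).\tag{15}$$
The terms with $s_\varepsilon(\xi)<-\sqrt d$ vanish.

**Step 1: cells far from the boundary.** Let $L>\sqrt d$. Put $\phi_\xi=\min(1,\delta_\xi/L)$ for $\xi\in\Xi$, and $\phi_\xi=0$ otherwise. For all $t\ge1$,
$$\#\{\xi\in\Xi:\delta_\xi\le t\}\le Ct\varepsilon^{1-d}.$$
Since $d\ge2$, (14) gives
$$\|Z_1\|_2^2\le C\sum_{\xi\in\Xi}\min(L^{-2},\delta_\xi^{-2})\le CL^{-1}\varepsilon^{1-d}.$$
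For $0\ne k\in\mathbb Z^d$, the same counting bound gives
$$\sum_\xi|\phi_{\xi+k}-\phi_\xi|^2\le C\min(1,|k|/L)^2(L+|k|)\,\varepsilon^{1-d}\le C|k|^{3/2}L^{-1/2}\varepsilon^{1-d}.$$
The series $\sum_{k\neq0}|k|^{3/2-2d}$ converges, so (13) gives $\|Z_2\|_2^2\le CL^{-1/2}\varepsilon^{1-d}$.

The trace norm of an operator dominates the sum of the absolute values of the traces of its diagonal blocks. So Lemma 11 yields
$$\varepsilon^{d-1}\sum_{s_\varepsilon(\xi)\ge L}|\Psi(X_\varepsilon-\xi)|\le CL^{-1/2}.\tag{16}$$

**Step 2: equidistribution.** Let $\mu_\varepsilon$ be the measure on $\mathbb R^d\times\mathbb R$ that gives mass $\varepsilon^{d-1}$ to each point $(\varepsilon\xi,s_\varepsilon(\xi))$. We claim that $\mu_\varepsilon\to dS\,ds$ vaguely.

These measures are locally bounded, uniformly in $\varepsilon$. Any vague limit $\mu$ is carried by $\partial\Omega\times\mathbb R$. For $g\in C_c(\mathbb R^d\times\mathbb R)$ and $y\in\mathbb R^d$, (12) gives, along the corresponding subsequence,
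$$\varepsilon^{d-1}\sum_\xi g\big(\varepsilon(\xi+y),s_\varepsilon(\xi+y)\big)\to\int g(x,s-n(x)\cdot y)\,d\mu .$$
Taking $y\in\mathbb Z^d$ shows that $\mu$ is invariant under $(x,s)\mapsto(x,s-n(x)\cdot y)$.

Integrating over $y\in Y$ instead turns the left side into $\varepsilon^{-1}\int g(x,s_1(x)/\varepsilon)\,dx$. In local $C^1$ graph coordinates, this tends to $\iint g\,ds\,dS$. Thus
$$\int_Y\int g(x,s-n(x)\cdot y)\,d\mu\,dy=\int_{\partial\Omega}\int_{\mathbb R}g\,ds\,dS .\tag{17}$$

It follows that $\mu(Z\times[-L,L])\le C_L\,S(Z)$ for Borel sets $Z\subset\partial\Omega$. So $\mu$ disintegrates as $\mu_x(ds)\,dS(x)$. For almost every $x$, the Radon measure $\mu_x$ is invariant under the dense group $n(x)\cdot\mathbb Z^d$. It is therefore a multiple of $ds$, and (17) shows that the multiple is $1$. This proves the claim.

**Step 3: passage to the limit.** If $s\notin n\cdot\mathbb Z^d$, then $H(n,s)$ has no touching cell and carries only one configuration. So for almost every $(x,s)$, (12) and Lemma 11 give
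$$(\varepsilon\xi,s_\varepsilon(\xi))\to(x,s)\quad\Longrightarrow\quad\Psi(X_\varepsilon-\xi)\to\Psi([H(n(x),s)]).$$
By Step 2 and the extended continuous mapping theorem, for every $\zeta\in C_c(\mathbb R)$,
$$\varepsilon^{d-1}\sum_\xi\zeta(s_\varepsilon(\xi))\,\Psi(X_\varepsilon-\xi)\to\int_{\partial\Omega}\int_{\mathbb R}\zeta(s)\,\Psi([H(n(x),s)])\,ds\,dS .$$
The same holds with $|\Psi|$ in place of $\Psi$. Together with (16), this proves absolute convergence of the integrals. Letting $\zeta\uparrow1$ and using (15) and (16) proves the expansion.

**Step 4: the support in the gaps.** Let $f\ge0$ be supported off $\sigma_b$. Then $\nu(f)=0$ and $\Psi\ge0$. So the surface term defines a positive Radon measure on $\mathbb R\setminus\sigma_b$, which is the asserted vague limit. If $f$ vanishes on $\Sigma^-$, then every $f(K_{n,s})$ is zero. So the support lies in $\Sigma^-$.

Conversely, suppose that $f(\lambda)>0$ for some $\lambda\in\Sigma^-$. Then $f(K_{n,s})\ne0$ for some $(n,s)$. By Lemma 6 we may decrease $s$ slightly so that also $s\notin n\cdot\mathbb Z^d$. Some diagonal block of this positive operator is nonzero. After a lattice translation, we thus have $\Psi([H(n,s)])>0$.

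By continuity, $\Psi([H(n',s')])>0$ for all $(n',s')$ near $(n,s)$. The Gauss map of $\partial\Omega$ is continuous and onto, so the surface term is positive. Hence the support is exactly $\Sigma^-\setminus\sigma_b$. ∎
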